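\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal L_\epsilon}
\newcommand{\dd}{\displaystyle}

\begin{document}

\title[The local limit of a nonlocal free boundary problem]{A short proof of the local limit for nonlocal diffusion problems with free boundaries in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Ni proved that the reaction-diffusion equation with Stefan type free boundaries in one space dimension is the limit of nonlocal diffusion problems with a modified free boundary condition. We give a short proof of their convergence theorem and of their error estimate. It rests on an elementary maximum principle, a mass balance and Gronwall's inequality, and needs no auxiliary free boundary problems or Schauder estimates. The initial function need only be Lipschitz, and the error is $O(\sqrt\ep)$ when the reaction term is Lipschitz in $x$. The same argument shows that the unmodified problem converges too, contrary to a conjecture of Du and Ni.

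\bigskip
\noindent{\bf Key words:} Free boundary, nonlocal diffusion, Stefan condition, rate of convergence.

\noindent{\bf MSC2020 subject classifications:} 35K20, 35R35, 35R09.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Du and Lin \cite{DL}, the problem
\begin{equation}\label{loc}
\begin{cases}
v_t=dv_{xx}+f(t,x,v), & t>0,\ x\in(g(t),h(t)),\\
v(t,g(t))=v(t,h(t))=0, & t>0,\\
g'(t)=-\mu v_x(t,g(t)),\quad h'(t)=-\mu v_x(t,h(t)), & t>0,\\
-g(0)=h(0)=h_0,\quad v(0,x)=v_0(x), & x\in[-h_0,h_0],
\end{cases}
\end{equation}
with positive constants $d,\mu,h_0$, has been a standard model for a spreading population. For $f\equiv0$ it is the one-phase Stefan problem. A nonlocal counterpart, in which each front moves at a speed proportional to the flux across it, was introduced by Cao, Du, Li and Li \cite{CDLL} and, for $f\equiv0$, by Cort\'azar, Quir\'os and Wolanski \cite{CQW}. After rescaling the kernel, and allowing the flux to be measured at a distance $\delta\ge0$ behind the fronts, it reads
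\begin{equation}\label{nl}
\begin{cases}
\dd u_t=\frac{dC_*}{\ep^2}\Big[\int_{g(t)}^{h(t)}\!J_\ep(x-y)u(t,y)\,dy-u\Big]+f(t,x,u), & t>0,\ x\in(g(t),h(t)),\\[2mm]
u(t,g(t))=u(t,h(t))=0, & t>0,\\[1mm]
\dd g'(t)=-\mu\lambda\int_{g(t)+\delta}^{h(t)-\delta}\int_{-\infty}^{g(t)+\delta}J_\ep(x-y)u(t,x)\,dy\,dx, & t>0,\\[3mm]
\dd h'(t)=\mu\lambda\int_{g(t)+\delta}^{h(t)-\delta}\int_{h(t)-\delta}^{\infty}J_\ep(x-y)u(t,x)\,dy\,dx, & t>0,\\[3mm]
-g(0)=h(0)=h_0,\quad u(0,x)=v_0(x), & x\in[-h_0,h_0].
\end{cases}
\end{equation}
Here $\lambda>0$, $J_\ep(x)=\ep^{-1}J(x/\ep)$, and we set
\[
C_*=\Big[\int_0^1z^2J(z)\,dz\Big]^{-1},\qquad C_0=\Big[\int_0^1zJ(z)\,dz\Big]^{-1}.
\]
The following assumptions are in force throughout, with $\R^+=[0,\infty)$.
\begin{itemize}
\item[$(\mathbf{f_1})$] $f\in C(\R^+\times\R\times\R^+)$, $f(t,x,0)\equiv0$, and $f$ is locally Lipschitz in its last variable, uniformly in $(t,x)$.
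\item[$(\mathbf{f_2})$] For some $K>0$, $f(t,x,u)\le0$ whenever $u>K$.
\item[$(\mathbf J)$] $J$ is continuous, even, nonnegative and supported in $[-1,1]$, with $J(0)>0$ and $\int_\R J=1$.
\item[$(\mathbf I)$] $v_0$ is Lipschitz on $[-h_0,h_0]$, positive in $(-h_0,h_0)$, and $v_0(\pm h_0)=0$.
\end{itemize}

Solutions are classical. Thus $g$ and $h$ are continuous for $t\ge0$ and $C^1$ for $t>0$, the density is continuous on the closure of its domain, and the derivatives in the equation are continuous inside the domain. In \eqref{loc}, $v_x$ is also continuous up to the fronts for $t>0$. All densities, including $v_0$, are extended by zero to $x\in\R$. For the well-posedness of \eqref{loc}, when $f$ is also H\"older continuous in $(t,x)$, see \cite{DDL}. Our proofs use nothing about $(v,g,h)$ beyond its being a positive solution.

On a fixed interval, convergence of rescaled nonlocal diffusion to local diffusion was obtained by Taylor expansion and comparison in \cite{CER,SX}. For a different nonlocal Stefan model, of enthalpy type, the local limit was established in \cite{BCQ}. The work closest to ours is that of Du and Ni \cite{DN}, who considered \eqref{nl} with
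\begin{equation}\label{mod}
\delta=\sqrt\ep,\qquad \lambda=C_0\,\ep^{-3/2}.
\end{equation}
Let $(u_\ep,g_\ep,h_\ep)$ and $(v,g,h)$ solve \eqref{nl} and \eqref{loc} respectively, and put
\[
\mathcal E_\ep(T)=\sup_{0\le t\le T}\Big\{\|u_\ep(t,\cdot)-v(t,\cdot)\|_{L^\infty(\R)}+|g_\ep(t)-g(t)|+|h_\ep(t)-h(t)|\Big\}.
\]
Theorem 1.1 of \cite{DN} states that $\mathcal E_\ep(T)\to0$ if, in addition to the assumptions above, $f\in C^{\alpha,\alpha,1}$, $v_0\in C^{2+\alpha}$ and $v_0'(\pm h_0)\ne0$, for some $\alpha\in(0,1)$. Theorem 1.2 there bounds each of the three errors by $\ep^\gamma$, for $\gamma<\min\{\alpha,\frac12\}$ and small $\ep$, if moreover $f\in C^{1+\alpha,1+\alpha,1+\alpha}$ and $v_0\in C^{3+\alpha}$. The proofs construct upper and lower solutions out of two perturbed Stefan problems, for which well-posedness and uniform Schauder estimates are needed first.

We prove both theorems, under weaker hypotheses, by estimating $u_\ep-v$ directly.

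\begin{theorem}\label{th1}
Assume $(\mathbf{f_1})$, $(\mathbf{f_2})$, $(\mathbf J)$, $(\mathbf I)$ and \eqref{mod}. For all small $\ep>0$, problem \eqref{nl} has a unique positive solution $(u_\ep,g_\ep,h_\ep)$, defined for all $t>0$. If $(v,g,h)$ is a positive solution of \eqref{loc}, then
\[
\lim_{\ep\to0}\mathcal E_\ep(T)=0\quad\text{for every }T>0.
\]
\end{theorem}

\begin{theorem}\label{th2}
Assume in addition that $f$ is H\"older continuous in $x$ with exponent $\theta\in(0,1]$, uniformly on bounded sets of $(t,x,u)$. Then for every $T>0$ there is a constant $C$ such that
\[
\mathcal E_\ep(T)\le C\ep^{\theta/2}\quad\text{for all small }\ep>0.
\]
In particular, under the hypotheses of \cite[Theorem 1.2]{DN}, $\mathcal E_\ep(T)\le\ep^\gamma$ for every $\gamma\in(0,\frac12)$ and all small $\ep>0$.
\end{theorem}

Du and Ni conjectured that the shift $\delta>0$ is indispensable \cite[Remark 1.4]{DN}. Our proof shows that it is not.

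\begin{theorem}\label{th3}
Theorems \ref{th1} and \ref{th2} remain true when \eqref{mod} is replaced by
\begin{equation}\label{unmod}
\delta=0,\qquad\lambda=C_*\,\ep^{-2}.
\end{equation}
\end{theorem}

\begin{remark}
Several of our tools are borrowed. Controlling a Stefan boundary through an integrated form of the Stefan condition is classical; see Cannon and Douglas \cite{CD}. Nonlocal mass balances appear in \cite{CQW} and in \cite[Proposition 5.1]{DN}, where one is used to show that the constant in \eqref{unmod} is the only possible one. Mollifying a nonsmooth solution to obtain a rate is a familiar device in numerical analysis; see for instance \cite{Kr}. Our existence proof adapts the $L^1$ fixed point and positivity arguments of \cite{CQW}.
\end{remark}

Section 2 contains the existence proof, the a priori estimates and an outline of the argument. Theorems \ref{th1} and \ref{th2} are proved in Sections 3 and 4, and Section 5 treats the unmodified problem.

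\section{Preparations}

In this section $(\delta,\lambda)$ is given by either \eqref{mod} or \eqref{unmod}. We take $\ep\in(0,1)$ so small that $2\delta+\ep<2h_0$, and write
\[
\cL\phi=a\,(J_\ep*\phi-\phi),\qquad a=dC_*\ep^{-2},\qquad \mathcal L_0\phi=d\phi_{xx}.
\]
All convolutions are in $x$. Let $k(s)=\int_s^\infty J_\ep$ for $s\ge0$ and $k(s)=0$ for $s<0$. Then $k$ is nonnegative, of bounded variation and supported in $[0,\ep]$, and $\int k=\ep/C_0$. For a positive solution of \eqref{nl} the interval $(g,h)$ expands, so the free boundary conditions can be written as
\begin{equation}\label{fb}
g'=-\mu\lambda\int_\R k(x-g-\delta)\,u\,dx,\qquad h'=\mu\lambda\int_\R k(h-\delta-x)\,u\,dx.
\end{equation}

\begin{theorem}\label{exist}
Problem \eqref{nl} has a unique positive solution, defined for all $t>0$. It satisfies $g'<0<h'$, and $u\le M$ for every $M>\max\{K,\max v_0\}$.
\end{theorem}

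\begin{proof}
Fix such an $M$, let $L$ be a Lipschitz constant of $f(t,x,\cdot)$ on $[0,M]$, and put $\bar u=\min\{u_+,M\}$. Consider the system made of
\begin{equation}\label{ode}
u_t=\mathbf 1_{(g(t),h(t))}(x)\,\big[a(Q-\bar u)+f(t,x,\bar u)\big],\qquad Q=J_\ep*\bar u,
\end{equation}
and \eqref{fb} with $\bar u$ in place of $u$. This is an ordinary differential equation for $(u,g,h)$ in $L^1(\R)\times\R^2$, whose right side is continuous in $t$ and globally Lipschitz in $(u,g,h)$. Indeed, the bracket in \eqref{ode} is bounded by $(a+L)M$ and is Lipschitz in $u\in L^1$, while $\mathbf 1_{(g,h)}$ and the translates of the bounded function $k$ are Lipschitz in $(g,h)$ with values in $L^1$. So the system has a unique global solution starting from $(v_0,-h_0,h_0)$, and $g'\le0\le h'$. On a bounded time interval, any two positive solutions of \eqref{nl} solve this system once $M$ is large. This proves uniqueness.

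The function $Q$ is continuous and $0\le Q\le M$. By Fubini's theorem, for almost every $x$, $u(\cdot,x)$ solves \eqref{ode} as a scalar equation with $Q,g,h$ given and initial value $v_0(x)$. We use this scalar equation to define $u(\cdot,x)$ for every $x$. Its right side is nonnegative for $u\le0$ and nonpositive for $u\ge M$. Hence $0\le u\le M$ and $\bar u=u$. Also $u(t,x)=0$ for $x\notin(g(t),h(t))$.

For $g(t)<x<h(t)$ we have $u_t\ge aQ-(a+L)u$. Thus, for $t>0$, $u(t,\cdot)$ is positive on $(-h_0,h_0)$ and at each point of $(g(t),h(t))$ where $Q(t,\cdot)>0$. Since $J(0)>0$, positivity of $u(t,\cdot)$ on an interval makes $Q(t,\cdot)$ positive on that interval enlarged by a fixed length at both ends. After finitely many steps we get $u(t,\cdot)>0$ on $(g(t),h(t))$, and then $g'<0<h'$ by \eqref{fb}.

Finally, if $x_n\to x$, this strict monotonicity gives $\mathbf 1_{(g(t),h(t))}(x_n)\to\mathbf 1_{(g(t),h(t))}(x)$ for all but at most one $t$. Dominated convergence and Gronwall's inequality in \eqref{ode} then give $u(\cdot,x_n)\to u(\cdot,x)$ locally uniformly. So $u$ is continuous, and it solves \eqref{nl}.
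\end{proof}

{\bf Notation.} From now on $T>0$ and a positive solution $(v,g,h)$ of \eqref{loc} are fixed, and $0\le t\le T$. We write $(u,g_\ep,h_\ep)$ for the solution of \eqref{nl}. Fix $M$ larger than $K$ and than the maximum of $v$ for $t\le T$, and let $L$ be as above. Then $0\le u,v\le M$, and $|f(t,x,s)|\le Ls$ for $s\in[0,M]$. The letter $C$ denotes constants independent of $\ep$ and $t$.

\medskip

Taylor's formula $\phi(x+z)+\phi(x-z)-2\phi(x)=\int(z-|y|)_+\phi''(x-y)\,dy$, integrated against $aJ_\ep(z)$ over $z>0$, gives
\begin{equation}\label{rho}
\cL\phi=d\,\rho_\ep*\phi'',\qquad \rho_\ep(y)=C_*\ep^{-2}\int_0^\infty(z-|y|)_+J_\ep(z)\,dz.
\end{equation}
By the choice of $C_*$, $\rho_\ep$ is an even, continuous probability density supported in $[-\ep,\ep]$. The identity also holds for continuous piecewise linear $\phi$, with $\phi''$ a sum of Dirac masses. It shows that $\cL\phi(x)=d\phi''(x)$ if $\phi$ is a polynomial of degree at most two on $[x-\ep,x+\ep]$, and that
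\begin{equation}\label{cons}
|\cL\phi-d\phi''|\le d\ep^2\|\phi^{(4)}\|_\infty\qquad\text{for }\phi\in C^4(\R).
\end{equation}

The next lemma is the only comparison result we need. It includes the case $\ep=0$.

\begin{lemma}\label{mp}
Let $\ep\ge0$, $\kappa\ge0$ and $D\subset(0,\tau]\times\R$. Let $z\in C([0,\tau]\times\R)$ have compact support, and let $0\le\psi\in C(\R)$. Suppose that $|z|\le\psi$ outside $D$, and that at each point of $D$ the following expressions exist and satisfy
\[
|z_t-\cL z|\le L|z|+\kappa,\qquad \cL\psi+\kappa\le\psi.
\]
Then $|z|\le e^{(L+1)t}\psi$ on $[0,\tau]\times\R$.
\end{lemma}

\begin{proof}
If $w=e^{-(L+1)t}z-\psi$ is positive somewhere, it attains a positive maximum at a point of $D$. There $z>0$, $w_t\ge0$ and $\cL w\le0$, so that
\[
0\le w_t-\cL w\le e^{-(L+1)t}(\kappa-z)+\cL\psi\le-w<0,
\]
which is absurd. The same argument applies to $-z$.
\end{proof}

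\begin{lemma}\label{decay}
We have $0\le-g_\ep',\,h_\ep'\le C$ and
\[
u(t,x)\le C\min\big\{(h_\ep(t)+\ep-x)_+,\ (x-g_\ep(t)+\ep)_+\big\}.
\]
The same holds for $(v,g,h)$, with $\ep$ replaced by $0$.
\end{lemma}

\begin{proof}
Fix $\tau\in(0,T]$ and let $A$ be the Lipschitz constant of $v_0$. Apply Lemma \ref{mp} with $z=u$, $\kappa=0$,
\[
D=\{0<t\le\tau,\ g_\ep(t)<x<h_\ep(t)\},\qquad \psi(x)=A\,(h_\ep(\tau)+\ep-x)_+.
\]
In $D$ we have $\cL\psi=0$, because $h_\ep$ increases. Outside $D$, either $u=0$, or $t=0$ and $u=v_0\le\psi$. Taking $t=\tau$ gives the first bound on $u$. Then \eqref{fb} yields $h_\ep'\le C\lambda\ep(\delta+2\ep)$, which is bounded under both \eqref{mod} and \eqref{unmod}. The left front is treated symmetrically.

For $v$, we have $g'\le0\le h'$ because $v\ge0$, so the same argument applies with $\mathcal L_0$. The bound $v\le C(h-x)_+$ then gives $h'=-\mu v_x(t,h)\le C$, and likewise $-g'\le C$.
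\end{proof}

By Lemma \ref{decay}, all four fronts stay in an interval $[-R,R]$ independent of $\ep$. Define
\[
\omega(r)=\sup\big\{|f(t,x,s)-f(t,y,s)|:\ t\in[0,T],\ s\in[0,M],\ x,y\in[-R,R],\ |x-y|\le r\big\}.
\]

\begin{lemma}\label{osc}
If $\ep\le r\le1$ and $|y|\le r$, then
\[
|u(t,x+y)-u(t,x)|\le Cr+C\omega(r)\big[(h_\ep(t)-x)(x-g_\ep(t))\big]_+,
\]
with $C$ independent of $r$. The same holds for $(v,g,h)$.
\end{lemma}

\begin{proof}
Fix $\tau\in(0,T]$, and let
\[
z(t,x)=u(t,x+y)-u(t,x),\qquad D=\{0<t\le\tau,\ g_\ep(t)+r<x<h_\ep(t)-r\}.
\]
In $D$ the equation holds at both $x$ and $x+y$, so $|z_t-\cL z|\le L|z|+\omega(r)$. Outside $D$ we have $|z|\le Cr$, by $(\mathbf I)$ if $t=0$ and by Lemma \ref{decay} if $t>0$. The function
\[
\psi(x)=Cr+\frac{\omega(r)}{2d}\big[(h_\ep(\tau)-x)(x-g_\ep(\tau))\big]_+
\]
satisfies $\cL\psi=-\omega(r)$ in $D$. Apply Lemma \ref{mp} with $\kappa=\omega(r)$ and take $t=\tau$. For $v$, use $\mathcal L_0$ instead of $\cL$.
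\end{proof}

{\bf Strategy.} We measure the errors in the density and in the fronts by
\[
N(t)=\sup_{s\le t}\|u(s,\cdot)-v(s,\cdot)\|_\infty,\qquad
E(t)=\sup_{s\le t}\max\{|g_\ep(s)-g(s)|,\,|h_\ep(s)-h(s)|\}.
\]
Up to small errors, the maximum principle bounds $N$ by a multiple of $E$. Conversely, the displacement of a front is proportional to the mass lost through it. Balancing mass in a layer of width $\ell$ behind the front therefore bounds $E$ by a multiple of $\ell N$ plus a multiple of $\int_0^tN$. For a small fixed $\ell$, Gronwall's inequality closes the loop.

\section{Proof of Theorem \ref{th1}}

In this section we assume \eqref{mod}, and put $\sigma=\sqrt\ep+\omega(\sqrt\ep)$.

\begin{proposition}\label{main}
For all small $\ep>0$, $\mathcal E_\ep(T)\le C\sigma$.
\end{proposition}

{\bf Proof of Theorem \ref{th1}} (assuming Proposition \ref{main}). Existence and uniqueness are given by Theorem \ref{exist}. Since $f$ is uniformly continuous on compact sets, $\sigma\to0$ as $\ep\to0$. \hfill$\Box$

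\medskip

The proposition follows from three lemmas.

\begin{lemma}\label{NE}
There is a constant $C_1$, independent of $\ep$ and $t$, such that $N(t)\le C_1(E(t)+\sigma)$.
\end{lemma}

\begin{proof}
Let $r=\sqrt\ep$, and let $V=\eta_r*v$, where $\eta_r(x)=r^{-1}\eta(x/r)$ and $\eta$ is a fixed smooth probability density supported in $[-1,1]$. By Lemma \ref{osc}, $|v(t,x-y)-v(t,x)|\le C\sigma$ for $|y|\le r$. Hence $|V-v|\le C\sigma$ and
\[
|\partial_x^4V(t,x)|=\Big|\int\eta_r^{(4)}(y)\,[v(t,x-y)-v(t,x)]\,dy\Big|\le Cr^{-4}\sigma=C\ep^{-2}\sigma.
\]
By \eqref{cons}, $|\cL V-dV_{xx}|\le C\sigma$.

Fix $\tau\in(0,T]$, and let $z=u-V$ and
\[
D=\big\{0<t\le\tau,\ \max\{g(t),g_\ep(t)\}+r<x<\min\{h(t),h_\ep(t)\}-r\big\}.
\]
In $D$ we may convolve the equation for $v$, which gives
\[
V_t-dV_{xx}=\int\eta_r(y)f(t,x-y,v(t,x-y))\,dy.
\]
The right side differs from $f(t,x,V(t,x))$ by at most $\omega(r)+CL\sigma$. Therefore
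\[
|z_t-\cL z|\le L|z|+C\sigma\qquad\text{in }D.
\]
At $t=0$ we have $|z|\le C\sigma$. If $t>0$ and $x\ge\min\{h(t),h_\ep(t)\}-r$, then both $h(t)-x$ and $h_\ep(t)-x$ are at most $E(\tau)+r$. By Lemma \ref{decay}, $u$ and $v$ are then at most $C(E(\tau)+\sigma)$. The same is true on the left of $D$. Thus Lemma \ref{mp} applies with the constant function $\psi=C(E(\tau)+\sigma)$. It gives $|u-V|\le C(E(\tau)+\sigma)$ for $t\le\tau$, and the claim follows because $|V-v|\le C\sigma$.
\end{proof}

We turn to the mass balance. The flux through the right front is
\begin{equation}\label{F}
F(t)=\int_{h_\ep(t)}^\infty\cL u(t,y)\,dy=a\int_{g_\ep(t)}^{h_\ep(t)}\int_{h_\ep(t)}^\infty J_\ep(x-y)u(t,x)\,dy\,dx.
\end{equation}
Let $\phi(t,x)$ be Lipschitz, with $\phi=0$ for $x\le0$ and $\phi=1$ for $x\ge h_\ep(t)$. Since $J$ is even,
\[
\int_{g_\ep}^{h_\ep}\phi\,\cL u\,dx=\int_\R\phi\,\cL u\,dx-F=\int_\R u\,\cL\phi\,dx-F.
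\]
Multiplying \eqref{ode} by $\phi$ and integrating, we obtain
\begin{equation}\label{bal}
\Big[\int_\R u\phi\,dx\Big]_0^t+\int_0^tF\,ds=\int_0^t\!\!\int_\R\big[u(\phi_t+\cL\phi)+f(s,x,u)\phi\big]\,dx\,ds.
\end{equation}
We use this identity twice. First we show that the front is driven by the true flux, up to a small error.

\begin{lemma}\label{flux}
$\dd\Big|\int_0^tF\,ds-\frac d\mu\big(h_\ep(t)-h_0\big)\Big|\le C\Big(\delta+\frac\ep\delta+\omega(\ep)\Big)\le C\sigma.$
\end{lemma}

\begin{proof}
In \eqref{bal}, let $\phi$ rise linearly from $0$ at $x=h_\ep(t)-\delta$ to $1$ at $x=h_\ep(t)$. On this interval of length $\delta$, Lemma \ref{decay} gives $u\le C\delta$ and $|\phi_t|\le C/\delta$. Hence the integrals over $\R$ of $u\phi$, $u\phi_t$ and $f(t,x,u)\phi$ are all $O(\delta)$. By \eqref{rho}, the remaining term is
\[
\int_\R u\,\cL\phi\,dx=\frac d\delta\Big[(\rho_\ep*u)(t,h_\ep-\delta)-(\rho_\ep*u)(t,h_\ep)\Big].
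\]
Here $(\rho_\ep*u)(t,h_\ep)=O(\ep)$ by Lemma \ref{decay}.

Since $\lambda\int k=1/\delta$, formula \eqref{fb} says that $\delta h_\ep'/\mu$ is a weighted average of $u(t,\cdot)$ over points within distance $\ep$ of $h_\ep-\delta$. So is $(\rho_\ep*u)(t,h_\ep-\delta)$. By Lemma \ref{osc} with $r=\ep$, each of these averages differs from $u(t,h_\ep-\delta)$ by at most $C(\ep+\delta\,\omega(\ep))$. Consequently
\[
\Big|\int_\R u\,\cL\phi\,dx-\frac d\mu h_\ep'\Big|\le C\Big(\frac\ep\delta+\omega(\ep)\Big),
\]
and the lemma follows from \eqref{bal}.
\end{proof}

\begin{lemma}\label{EN}
For each $\ell\in(0,h_0]$ there is a constant $C_\ell$, independent of $\ep$ and $t$, such that
\[
E(t)\le\frac{\mu\ell}d\,N(t)+C_\ell\Big(\sigma+\int_0^tN(s)\,ds\Big).
\]
\end{lemma}

\begin{proof}
Fix a smooth function $Z:\R\to[0,1]$ with $Z=0$ on $(-\infty,-1]$ and $Z=1$ on $[0,\infty)$. Put
\[
m(t)=\min\{h(t),h_\ep(t)\},\qquad \zeta(t,x)=Z\Big(\frac{x-m(t)}\ell\Big).
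\]
Then $\zeta=0$ for $x\le0$, and $\zeta=1$ for $x\ge m(t)$. By Lemma \ref{decay} and \eqref{cons},
\[
|\zeta_t|+|\zeta_{xx}|\le C_\ell,\qquad|\cL\zeta-d\zeta_{xx}|\le C_\ell\,\ep^2.
\]
Multiply the equation for $v$ by $\zeta$ and integrate by parts. Since $v=0$, $\zeta=1$ and $v_x=-h'/\mu$ at $x=h$, we get
\[
\Big[\int_\R v\zeta\,dx\Big]_0^t+\frac d\mu\big(h(t)-h_0\big)=\int_0^t\!\!\int_\R\big[v(\zeta_t+d\zeta_{xx})+f(s,x,v)\zeta\big]\,dx\,ds.
\]
(To justify this, integrate over $\nu<s<t$, $0<x<h(s)-\nu'$, and let $\nu'\to0$ and then $\nu\to0$.) Subtract this identity from \eqref{bal} with $\phi=\zeta$, and use Lemma \ref{flux}. The initial terms cancel and all integrands vanish for $|x|>R$, so
\begin{equation}\label{diff}
\Big|\frac d\mu\big(h_\ep(t)-h(t)\big)+\int_\R(u-v)\zeta\,dx\Big|\le C_\ell\Big(\sigma+\int_0^tN(s)\,ds\Big).
\end{equation}

Split the integral on the left at $x=m(t)$. The part over $x<m(t)$ is at most $\ell N(t)$ in absolute value. For $x>m(t)$, we have $u-v=u\ge0$ if $h_\ep(t)\ge h(t)$, and $u-v=-v\le0$ otherwise. So the part over $x>m(t)$ has the same sign as $h_\ep(t)-h(t)$, and \eqref{diff} implies
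\[
\frac d\mu\,|h_\ep(t)-h(t)|\le\ell N(t)+C_\ell\Big(\sigma+\int_0^tN(s)\,ds\Big).
\]
The reflection $x\mapsto-x$ preserves our assumptions and gives the same bound for $|g_\ep(t)-g(t)|$. The right side is nondecreasing in $t$, so the lemma follows.
\end{proof}

{\bf Proof of Proposition \ref{main}.} Take $\ell=\min\{h_0,\,d/(2\mu C_1)\}$. Lemmas \ref{NE} and \ref{EN} give
\[
N(t)\le\frac12N(t)+C\Big(\sigma+\int_0^tN(s)\,ds\Big).
\]
By Gronwall's inequality, $N(T)\le C\sigma$. Lemma \ref{EN} then gives $E(T)\le C\sigma$. \hfill$\Box$

\section{Proof of Theorem \ref{th2}}

The H\"older assumption gives $\omega(r)\le Cr^\theta$. Hence $\sigma\le C\ep^{\theta/2}$, and Proposition \ref{main} yields the estimate. Under the hypotheses of \cite[Theorem 1.2]{DN}, $f_x$ is bounded on bounded sets, so we may take $\theta=1$. For $\gamma<\frac12$ and small $\ep$ we then have $\mathcal E_\ep(T)\le C\sqrt\ep\le\ep^\gamma$. \hfill$\Box$

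\begin{remark}
Let $\delta=\ep^\beta$ and $\lambda=C_0\ep^{-1-\beta}$ with $\beta\in(0,1)$, as in \cite[Remark 1.3]{DN}. From \eqref{mod} we used only $\ep\le\delta$, $\delta\to0$ and $\lambda\int k=1/\delta$, except in the last inequality of Lemma \ref{flux}. The same proof therefore gives
\[
\mathcal E_\ep(T)\le C\big(\ep^\beta+\ep^{1-\beta}+\omega(\sqrt\ep)\big).
\]
So convergence holds for every $\beta\in(0,1)$. The exponents $\gamma<\min\{\alpha,1-\beta\}$ announced in that remark are recovered when $\beta\ge\frac12$. For $\beta<\frac12$ our bound also requires $\gamma<\beta$.
\end{remark}

\section{About the unmodified problem}

{\bf Proof of Theorem \ref{th3}.} Section 2 covers the choice \eqref{unmod}. In Sections 3 and 4, the values of $\delta$ and $\lambda$ enter only through the estimate
\[
\Big|\int_0^tF\,ds-\frac d\mu\big(h_\ep(t)-h_0\big)\Big|\le C\sigma
\]
of Lemma \ref{flux}, and its mirror image at the left front. Under \eqref{unmod} we have $a=d\lambda$ and $\delta=0$. Comparing \eqref{F} with \eqref{nl} then shows that $F=\frac d\mu h_\ep'$ exactly, so the left side above is zero. The same holds at the left front. Hence Proposition \ref{main}, and with it Theorems \ref{th1} and \ref{th2}, hold for \eqref{unmod}. \hfill$\Box$

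\end{document}
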